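\documentclass[11pt,twoside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\e}{\epsilon}
\newcommand{\w}{\wedge}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Zk}{\mathbb Z}
\newcommand{\Pk}{\mathbb P}
\newcommand{\Ok}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Segre forms and Lelong numbers]
{A short proof of the Andersson--L\"ark\"ang theorem on Segre forms and Lelong numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

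\begin{document}

\begin{abstract}
Let $h$ be a singular Hermitian metric on a holomorphic vector bundle such that $\log|\cdot|^2_h$ is quasi-plurisubharmonic with integral analytic singularities. Andersson and L\"ark\"ang showed that the Segre form of $h$, taken with respect to a smooth metric $h_0$, is the limit of the Segre forms of $h+\e h_0$, that its Lelong numbers are non-negative integers determined by the singularity type of $h$, and that it has a decomposition of Siu type. We give a short proof of their theorem without generalized cycles or quasi-cycles. A scaling argument shows that $h$ is locally conformal to a Griffiths negative metric, and an intersection formula shows that the conformal factor does not affect the Lelong numbers. The classical theory of positive currents then applies.
\end{abstract}

\maketitle

\section{Introduction}

Singular Hermitian metrics on bundles of higher rank arise naturally from direct images, as in \cite{BP}. Their curvature need not have measure coefficients, \cite{Raufi}, so Chern--Weil theory does not apply to them. One can instead push forward Monge--Amp\`ere products from the projectivized bundle. This was done under a codimension condition in \cite{LRRS}, and in all degrees for metrics with analytic singularities in \cite{LRSW}. Andersson and L\"ark\"ang, \cite{AL}, found a natural regularization of the resulting currents and analyzed their Lelong numbers. In this note we give a short proof of their main theorem.

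\smallskip

Let $E\to X$ be a holomorphic vector bundle of rank $r$ over a complex manifold of dimension $n$. By a metric $h$ we mean a positive semi-definite Hermitian form on each fiber; smooth metrics are always positive definite. The degeneracy locus $Z\subset X$ is the set where $h$ fails to be definite. As in \cite{AL}, we call $h$ \emph{qas} if $\log|\alpha|_h^2$ is quasi-plurisubharmonic (qpsh) on the total space $E$ and, locally on $E$,
\begin{equation}\label{ansing}
\log|\alpha|^2_h=c\log|f|^2+O(1)
\end{equation}
for a holomorphic tuple $f$ and a positive integer $c$. Allowing rational or real $c>0$ gives the $\Q$-qas and $\R$-qas metrics. The cases $Z=X$ and $h\equiv0$ are included. A typical example is $|\alpha|_h=|g\alpha|$, where $g$ is a holomorphic morphism from $E$ to a Hermitian bundle.

For a qpsh function $v$ and a closed current $\mu$ of order $0$ we put
\begin{equation}\label{bracket}
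[dd^cv]\w\mu=dd^c\big(v\,\one_{\{v>-\infty\}}\,\mu\big),
\end{equation}
provided that the current in parentheses has locally finite mass. Let $p\colon\Pk(E)\to X$ be the bundle of lines in $E$, and let $h_0$ be a smooth metric. On $\Pk(E)$ we have the function and the smooth form
$$
u=\log\big(|\alpha|^2_h/|\alpha|^2_{h_0}\big),\qquad \omega=dd^c\log|\alpha|^2_{h_0}.
$$
The Segre form of \cite{LRSW,AL} is the current
\begin{equation}\label{segre}
s(E,h,h_0)=p_*\sum_{\ell\ge0}\big(\omega+[dd^cu]\big)^\ell\w1 .
\end{equation}
If $Z=\emptyset$, then $u$ is locally bounded and \eqref{segre} reduces to
\begin{equation}\label{segre0}
s(E,h)=p_*\sum_{\ell\ge0}\big(dd^c\log|\alpha|^2_h\big)^\ell,
\end{equation}
with products in the sense of Bedford--Taylor. For smooth $h$ this is the classical Segre form. In general we write $s(E,h,h_0)=s'(E,h)+M^{E,h,h_0}$, where
$$
s'(E,h)=\one_{X\setminus Z}\,s(E,h,h_0),\qquad M^{E,h,h_0}=\one_Z\,s(E,h,h_0).
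$$
A subscript $k$ indicates the component of bidegree $(k,k)$. These currents need not be positive, but they have multiplicities $\mult_x$, given by the usual formula for Lelong numbers, see Section~\ref{lelongsec}. The result that we shall prove is \cite[Theorem~1.3]{AL}.

\begin{thm}[Andersson--L\"ark\"ang]\label{main}
Let $h$ be a qas metric and $h_0$ a smooth metric on $E\to X$.

\smallskip\noindent
(i) The currents $s(E,h+\e h_0)$ tend to $s(E,h,h_0)$ as $\e\searrow0$.

\smallskip\noindent
(ii) We have $s(E,h,h_0)-s(E,h_0)=dd^cw$ for some current $w$ on $X$.

\smallskip\noindent
(iii) The current $M^{E,h,h_0}$ is closed and supported on $Z$. The current $s'(E,h)$ does not depend on $h_0$, and on $X\setminus Z$ it is the classical Segre form if $h$ is smooth there.

\smallskip\noindent
(iv) For every modification $\pi\colon X'\to X$, the metric $\pi^*h$ is qas and
$$
\pi_*s(\pi^*E,\pi^*h,\pi^*h_0)=s(E,h,h_0).
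$$

\noindent
(v) For every holomorphic vector bundle $E'\to X$ with a smooth metric $h'$,
$$
s(E'\oplus E,h'\oplus h,h'\oplus h_0)=s(E',h')\w s(E,h,h_0).
$$

\noindent
(vi) For every $k\ge0$ one can write $M_k^{E,h,h_0}=S_k^{E,h}+N_k^{E,h,h_0}$, with $S_k^{E,h}$ the current of integration over an analytic cycle of codimension $k$, so that the following holds. The currents $s_k'(E,h)$, $S_k^{E,h}$ and $N_k^{E,h,h_0}$ have non-negative integer multiplicities, which do not depend on $h_0$. Those of $N_k^{E,h,h_0}$, and for $k\ge1$ those of $s_k'(E,h)$, vanish outside an analytic set of codimension at least $k+1$.

\smallskip\noindent
(vii) The multiplicities of $s_k'(E,h)$ and $M_k^{E,h,h_0}$, and the cycles $S_k^{E,h}$, are unchanged if $h$ is replaced by a comparable qas metric $\tilde h$, that is, one with $C^{-1}h\le\tilde h\le Ch$ locally.

\smallskip\noindent
All of this holds for $\Q$-qas and $\R$-qas metrics as well, with rational multiplicities and rational cycles in (vi).
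\end{thm}

\begin{remark}
The condition $k\ge1$ in (vi) is not written out in \cite{AL}, but it is necessary. Indeed, $s_0(E,h,h_0)=1$ by Corollary~\ref{double}, so $s_0'(E,h)$ has multiplicity $1$ everywhere when $Z$ is nowhere dense. For $\R$-qas metrics the multiplicities are only asserted to be real in \cite{AL}. By Lemma~\ref{scaling} every such metric is in fact $\Q$-qas.
\end{remark}

The main obstacle is the lack of positivity. In \cite{AL} it is handled by constructing a module of quasi-cycles and a quotient of it by Bott--Chern type relations, and by extending to these the theory of generalized cycles from \cite{AESWY,A}, including the decomposition into fixed and moving parts. The Segre form is then studied as an endomorphism of these modules. Part (v) requires in addition a special smoothing of qpsh functions, \cite[Proposition~6.4]{AL}.

We replace these constructions by two observations. First, rescaling the fibers shows that $e^{A|x|^2}h$ is locally Griffiths negative for large $A$ (Lemma~\ref{scaling}). Hence $h$ can be smoothed by an ordinary convolution, and (iv) and (v) become limits of identities for smooth metrics. Second, the multiplicities are intersection numbers of cohomology classes that only depend on the singularity type of $h$ (Lemma~\ref{inter}). This gives integrality and invariance at once. It also shows that locally our currents have the same multiplicities as \emph{positive} closed currents. The cycle in the Siu decomposition of a positive current is determined by the Lelong numbers, so it carries over, and (vi) follows. We do not treat the further results in \cite{AL} on endomorphisms and Chern forms.

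Several steps come from earlier work. Parts (ii)--(iv) essentially go back to \cite{LRSW}, as does, for negative metrics, the fact that the Lelong numbers do not depend on $h_0$. Lemma~\ref{push} is a standard computation, see \cite{AW} and \cite[Example~4.9]{AL}. For (i) we use the device of \cite{ABW,Bl}, as is done in \cite{AL}, and the convolution is that of \cite{BP,LRRS}. From \cite{AL} we take the integral case of Lemma~\ref{scaling}~(b), the idea of deducing (v) from (i), and the use of a comparable negative metric to get non-negativity. It is also noted there that (vi) is the Siu decomposition when the current is positive. Formulas for multiplicities as intersection numbers on a blowup are classical, \cite{Ram,GG}, see also \cite{DLLZ,CC}, and the same principle underlies the integrality in \cite{AESWY,AL}. All these steps are proved below. Our contribution is Lemma~\ref{scaling}~(a) and the direct reduction of (vi) and (vii) to the positive case.

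\section{Preliminaries}

We may assume that $X$ is connected. Modifications are maps between manifolds, and $dd^c=(i/2\pi)\partial\bar\partial$. For a smooth metric, \eqref{segre0} is the inverse of the total Chern form, \cite{Mour}. Thus $s_0(E,h)=1$, and smooth Segre forms commute with pullbacks, are multiplicative for orthogonal direct sums, and are unchanged when the metric is multiplied by a constant.

We use Hironaka's theorem, \cite{Hi,Wl}, in the following form. Let $W\to X$ be a proper holomorphic map from a manifold, and let $\mathcal J\subset\Ok_W$ be a coherent ideal with nowhere dense zero set. After shrinking $X$ around a given point, there is a modification of $W$ on which $\mathcal J$ generates the ideal of a divisor with finitely many components, all of them smooth.

\subsection{Bedford--Taylor products}
A closed $(1,1)$-current $\theta$ on a manifold $W$ has \emph{bounded potentials} if locally $\theta=dd^cb$ with $b$ bounded and qpsh. Such currents are pulled back by pulling back the potentials. By a partition of unity, $\theta$ is a smooth closed form plus $dd^c$ of a global, locally bounded, qpsh function. In particular its de Rham class $\{\theta\}$ commutes with pullbacks. A \emph{BT product} is a product
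$$
\gamma=\theta_1\w\cdots\w\theta_N,\qquad N\ge0,
$$
of such currents, defined recursively by $dd^cb\w T=dd^c(bT)$. We need the following standard facts, see \cite{BT} and \cite[III.3.7, III.3.11, III.4.5, III.4.9]{Dem}. They pass from psh to qpsh potentials by multilinearity.

\smallskip\noindent
(BT1) The product is symmetric and multilinear. It is closed, of order $0$, and positive if the factors are positive. It has no mass on nowhere dense analytic sets. Hence $\rho_*\rho^*\gamma=\gamma$ for every modification $\rho$.

\smallskip\noindent
(BT2) The product is continuous along decreasing sequences of potentials $b^j$ with bounded limit, provided that $b^j+\phi$ is psh for a smooth $\phi$ independent of $j$.

\smallskip\noindent
(BT3) If $\sigma\not\equiv0$ is holomorphic, then $\log|\sigma|^2$ is locally integrable with respect to $\gamma$, and $dd^c(\log|\sigma|^2\,\gamma)=[\dv\sigma]\w\gamma$. For a smooth hypersurface $\iota\colon V\to W$ we have $[V]\w\gamma=\iota_*\iota^*\gamma$.

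\smallskip\noindent
(BT4) If $W$ is compact of dimension $N$, then $\int_W\gamma=\int_W\{\theta_1\}\cdots\{\theta_N\}$, by Stokes' theorem.

\subsection{Qpsh functions with divisorial singularities}
Let $v$ be qpsh on a manifold $\Omega$, let $\tau\colon W\to\Omega$ be proper and holomorphic, and let $D$ be an effective $\Q$-divisor on $W$. Assume that locally $\tau^*v=c\log|\sigma|^2+O(1)$, where $D=c\dv\sigma$. The bounded term is then qpsh, since bounded psh functions extend across hypersurfaces. Therefore
\begin{equation}\label{split}
dd^c\tau^*v=[D]+\eta,
\end{equation}
where $\eta$ has bounded potentials and $\{\eta\}=-\{D\}$.

\begin{lma}\label{push}
In this situation, for every BT product $\gamma$ on $W$ and $j\ge1$, the current $[dd^cv]^j\w\tau_*\gamma$ is well-defined and equal to
$$
\tau_*dd^c\big(\tau^*v\,\eta^{j-1}\w\gamma\big)=\tau_*\big(([D]+\eta)\w\eta^{j-1}\w\gamma\big).
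$$
\end{lma}

\begin{proof}
BT products have no mass on $|D|=\{\tau^*v=-\infty\}$, whereas products with $[D]$ are supported there. By induction on $j$ we therefore have
$$
\one_{\{v>-\infty\}}[dd^cv]^{j-1}\w\tau_*\gamma=\tau_*(\eta^{j-1}\w\gamma).
$$
Now multiply by $v$, apply $dd^c$, and use (BT3).
\end{proof}

\subsection{Lelong numbers}\label{lelongsec}
Let $\mu$ be a closed current of order $0$ and bidimension $(d,d)$, and let $\xi$ be coordinates centered at $x$. As in \cite{AL}, $\mult_x\mu$ is the mass at $x$ of the measure $[dd^c\log|\xi|^2]^d\w\mu$, whenever this is defined. It is linear in $\mu$. If $\mu$ is positive, the cutoff in \eqref{bracket} has no effect, since positive closed currents of positive dimension have no mass at points. Then $\mult_x\mu$ is the Lelong number, \cite[Section~III.5]{Dem}. The Lelong numbers of an analytic set are integers, \cite{Thie}.

We recall Siu's theorem, \cite{Siu}, \cite[Section~III.8]{Dem}. If $T$ is a positive closed $(k,k)$-current, then the sets $\{x:\mult_xT\ge\delta\}$, $\delta>0$, are analytic of codimension $\ge k$. Let $V_j$ be their irreducible components of codimension $k$, and let $\lambda_j$ be the generic value of $\mult_xT$ on $V_j$. Then
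\begin{equation}\label{siu}
T=\sum_j\lambda_j[V_j]+R,
\end{equation}
where $R$ is positive and the analytic sets $\{x:\mult_xR\ge\delta\}$ have codimension $\ge k+1$.

\section{Local structure of qas bundles}

From now on $h$ is $\R$-qas. A metric is (Griffiths) \emph{negative} if $\log|\alpha|^2$ is psh on $E$, possibly identically $-\infty$. Sums, direct sums and pullbacks of negative metrics are negative. A smooth metric becomes negative locally after multiplication by $e^{A|x|^2}$ with $A$ large, since this subtracts a large multiple of the Euclidean form from its curvature. The same conclusion holds for $h$.

\begin{lma}\label{scaling}
Each point of $X$ has a coordinate neighborhood $U$, with $E|_U=U\times\C^r$, on which the following holds.

\smallskip\noindent
(a) The metric $e^{A|x|^2}h$ is negative for all large $A$.

\smallskip\noindent
(b) There are an integer $m\ge1$ and a holomorphic tuple $G(x,\alpha)$, homogeneous of degree $m$ in $\alpha$, such that $|\alpha|_h$ is comparable to $|G(x,\alpha)|^{1/m}$. If $h$ is qas, one can take $m=1$.
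\end{lma}

\begin{proof}
Let $\psi=\log|\alpha|^2_h$. Choose $U$ and a ball $B\subset\C^r$ about $0$ such that, on $U\times B$, \eqref{ansing} holds and $\psi+A|x|^2+A|\alpha|^2$ is psh for large $A$. Replace $\alpha$ by $t\alpha$, $t>0$. Since this only changes $\psi$ by a constant,
$$
\psi+A|x|^2+At^2|\alpha|^2
$$
is psh on $U\times t^{-1}B$. As $t\searrow0$ these functions decrease to $\psi+A|x|^2$, and (a) follows.

If $f\equiv0$, take $G=0$ and $m=1$. Otherwise let $G$, of degree $m$, be the lowest non-zero term in the Taylor expansion of $f$ in $\alpha$. By \eqref{ansing}, for each $(x,\alpha)$ and small $t$,
$$
C^{-1}|t^{-m}f(x,t\alpha)|^c\le t^{1-mc}|\alpha|_h\le C|t^{-m}f(x,t\alpha)|^c,
$$
and $t^{-m}f(x,t\alpha)\to G(x,\alpha)$. At a point where $G\neq0$ this forces $mc=1$, so $m=1$ if $c$ is an integer. Letting $t\to0$ at an arbitrary point we get (b).
\end{proof}

\begin{df}
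A \emph{smoothing} of $h$ is a sequence of smooth metrics $h^j$ that decreases pointwise to $h$, such that locally $e^\phi h^j$ is negative for a smooth function $\phi$ independent of $j$.
\end{df}

\begin{cor}\label{smoothing}
Locally on $X$ the metric $h$ has a smoothing.
\end{cor}

\begin{proof}
Let $\phi=A|x|^2$ be as in Lemma~\ref{scaling}, let $\kappa_j(x)$ be standard radial mollifiers, and on a smaller neighborhood put
$$
h^j=e^{-\phi}\big((e^\phi h)*\kappa_j+I/j\big),
$$
where $I$ is the trivial metric. For fixed $\alpha$ the function $e^\phi|\alpha|_h^2$ is psh in $x$, so $h^j$ decreases to $h$. An average of translates of a log-psh function is log-psh, so $e^\phi h^j$ is negative.
\end{proof}

\section{Segre forms of qas bundles}\label{segresec}

If $h\equiv0$, then $Z=X$ and $M^{E,h,h_0}=s(E,h,h_0)=s(E,h_0)=s(E,\e h_0)$ is smooth. Parts (i)--(iii), (vi) and (vii) of Theorem~\ref{main} are then trivial, with $S_0^{E,h}=[X]$ and $S_k^{E,h}=0$ for $k\ge1$. Our proofs of (iv) and (v) cover this case, and elsewhere we assume that $h\not\equiv0$.

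Let $U$, $G$ and $m$ be as in Lemma~\ref{scaling}; then $G\not\equiv0$ since $X$ is connected. After shrinking $U$, choose a modification $\rho\colon Y\to p^{-1}U$ on which $G$ generates an ideal $\Ok(-mD)$, where $D$ is a $\Q$-divisor with finitely many components, all smooth. Let $q=p\circ\rho$. Then $Z\cap U=q(|D|)$. Hence $Z$ is analytic, and either nowhere dense or equal to $X$.

As in \eqref{split} we have $dd^c\rho^*u=[D]+\eta$. We write $\omega$ also for $\rho^*\omega$, and put
$$
\nu=\omega+\eta=\rho^*dd^c\log|\alpha|^2_h-[D].
$$
This current has bounded potentials and does not involve $h_0$. It is positive if $h$ is negative, since it has no mass on $|D|$. If $H$ denotes the integral class $\rho^*c_1(\Ok_{\Pk(E)}(1))$, then
\begin{equation}\label{classes}
\{\omega\}=H,\qquad\{\nu\}=H-\{D\}.
\end{equation}

\begin{prop}\label{formula}
The current \eqref{segre} is well-defined. Over $U$, with $\ell=k+r-1$,
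\begin{equation}\label{sk}
s_k(E,h,h_0)=q_*\nu^\ell+q_*\Big([D]\w\sum_{i+j=\ell-1}\nu^i\w\omega^j\Big).
\end{equation}
If $Z\ne X$, the two terms are $s_k'(E,h)$ and $M_k^{E,h,h_0}$, respectively. If $Z=X$, then $s_k'(E,h)=0$ and $M_k^{E,h,h_0}$ is their sum.
\end{prop}

\begin{proof}
Lemma~\ref{push} with $\gamma=1$ gives $[dd^cu]^j=\rho_*(\eta^j+[D]\w\eta^{j-1})$ for $j\ge1$. Multiplication by the smooth closed form $\omega$ commutes with $[dd^cu]$, so
\begin{equation}\label{binom}
(\omega+[dd^cu])^\ell\w1=\omega^\ell+\sum_{j=1}^\ell\binom{\ell}{j}\omega^{\ell-j}\w[dd^cu]^j .
\end{equation}
Now \eqref{sk} follows from the polynomial identity
$$
\sum_{j=1}^\ell\binom{\ell}{j}\omega^{\ell-j}\eta^{j-1}=\frac{\nu^\ell-\omega^\ell}{\nu-\omega}=\sum_{i+j=\ell-1}\nu^i\omega^j.
$$
The second term in \eqref{sk} is supported on $Z$. The first has no mass on nowhere dense analytic sets by (BT1), since their preimages under $q$ are nowhere dense.
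\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~(ii) and (iii)]
Equation \eqref{binom} holds on all of $\Pk(E)$, and each $[dd^cu]^j$ with $j\ge1$ is $dd^c$ of a global current by its definition \eqref{bracket}. Applying $p_*$ gives (ii). Both terms in \eqref{sk} are closed, and the first does not involve $h_0$. Over $X\setminus Z$, \eqref{segre} reduces to \eqref{segre0}. This proves (iii).
\end{proof}

\section{Regularization of Segre forms}

\begin{proof}[Proof of Theorem~\ref{main}~(i)]
Let $\chi_\e(t)=\log(e^t+\e)$, so that $dd^c\log|\alpha|^2_{h+\e h_0}=\omega+dd^c\chi_\e(u)$. In view of \eqref{binom} it suffices to show, over $U$, that $(dd^c\chi_\e(u))^j\to[dd^cu]^j$ for each $j\ge1$. Put
$$
g_\e=\chi_\e+\sum_{i=1}^{j-1}\frac{1-(\chi_\e')^i}{i}.
$$
Since $\chi_\e''=\chi_\e'(1-\chi_\e')$, we have $g_\e'=(\chi_\e')^j$. Both $\chi_\e$ and $g_\e$ are thus convex and bounded below, with derivative in $[0,1]$. For any such function $\chi$, if $\phi$ and $v+\phi$ are psh, then so is $\chi(v)+\phi$, because $\chi(y-z)+z$ is convex and non-decreasing in $y$ and $z$. In particular $\chi(v)$ is locally bounded and qpsh whenever $v$ is qpsh.

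Let $v=\rho^*u$. We claim that on $Y$
\begin{equation}\label{trick}
(dd^c\chi_\e(v))^j=dd^cg_\e(v)\w\eta^{j-1}.
\end{equation}
Both sides are BT products, so it is enough to check this outside $|D|$, where $v$ is locally bounded and $\eta=dd^cv$. By (BT2) and the preceding observation, we may assume there that $v$ is smooth. Then both sides equal
$$
\chi_\e'(v)^j(dd^cv)^j+j\chi_\e'(v)^{j-1}\chi_\e''(v)\,dv\w d^cv\w(dd^cv)^{j-1}.
$$

As $\e\to0$ we have $g_\e(t)\to t$, and $t\le g_\e(t)\le\chi_1(t)+j$ for $\e\le1$. By (BT3), $v$ is locally integrable with respect to $\eta^{j-1}$. Hence \eqref{trick}, dominated convergence and Lemma~\ref{push} give
\[
(dd^c\chi_\e(u))^j=\rho_*dd^c\big(g_\e(v)\eta^{j-1}\big)\to\rho_*dd^c\big(v\eta^{j-1}\big)=[dd^cu]^j.\qedhere
\]
\end{proof}

\begin{cor}\label{double}
For every smoothing $h^j$ of $h$,
$$
s(E,h,h_0)=\lim_{\e\to0}\lim_{j\to\infty}s(E,h^j+\e h_0).
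$$
\end{cor}

\begin{proof}
Locally, after adding $A|x|^2$ to $\phi$, both $e^\phi h^j$ and $e^\phi h_0$ are negative. Then so is $e^\phi(h^j+\e h_0)$, and by (BT2) the inner limit is $s(E,h+\e h_0)$. Now use (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~(iv) and (v)]
The conditions on $h$ are preserved by holomorphic pullback, so $\pi^*h$ is of the same type (qas, $\Q$-qas or $\R$-qas) as $h$. So is $h'\oplus h$. Indeed, by Lemma~\ref{scaling}, locally $e^{A|x|^2}(h'\oplus h)$ is negative, and \eqref{ansing} holds for $h'\oplus h$ with $c=1/m$ and $f=(G,(\alpha_1')^m,(\alpha_2')^m,\ldots)$, where $\alpha'$ are fiber coordinates on $E'$.

Both identities are local on $X$, so we may assume that $h$ has a smoothing $h^j$. Then $\pi^*h^j$ and $h'\oplus h^j$ are smoothings of $\pi^*h$ and $h'\oplus h$. By the properties of smooth Segre forms,
\begin{align*}
\pi_*s(\pi^*E,\pi^*h^j+\e\pi^*h_0)&=s(E,h^j+\e h_0),\\
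s\big(E'\oplus E,(h'\oplus h^j)+\e(h'\oplus h_0)\big)&=s(E',(1+\e)h')\w s(E,h^j+\e h_0).
\end{align*}
Since $s(E',(1+\e)h')=s(E',h')$, Corollary~\ref{double} gives (iv) and (v).
\end{proof}

\section{Multiplicities of Segre forms}

\begin{lma}\label{inter}
Let $\tau\colon W\to X$ be a proper holomorphic map from a connected manifold, let $\gamma=\theta_1\w\cdots\w\theta_N$ be a BT product on $W$, and let $x\in X$. Then $\mult_x\tau_*\gamma$ is defined and depends on the $\theta_i$ only through their de Rham classes. It is an integer if these classes are integral.
\end{lma}

\begin{proof}
Let $d=\dim W-N$. If $\tau(W)=\{x\}$, then $W$ is compact, and the multiplicity is $0$ if $d>0$ and $\int_W\gamma$ if $d=0$. In this case the lemma follows from (BT4). Otherwise $\tau^{-1}(x)$ is nowhere dense. If $d=0$, the multiplicity then vanishes by (BT1), so let $d\ge1$.

By (BT1) we may shrink $X$ and replace $W$ by a modification. We can thus assume that $\tau^*\xi$ generates $\Ok(-F)$, where $F=\sum a_iF_i$ has smooth components. These are compact, since they lie in $\tau^{-1}(x)$. Write $dd^c\tau^*\log|\xi|^2=[F]+\beta$ as in \eqref{split}. By Lemma~\ref{push},
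$$
[dd^c\log|\xi|^2]^d\w\tau_*\gamma=\tau_*\big([F]\w\beta^{d-1}\w\gamma\big)+\tau_*\big(\beta^d\w\gamma\big).
$$
The first measure on the right is concentrated at $x$, and the second has no mass there. Since $\{\beta\}=-\{F\}$, (BT3) and (BT4) give
\begin{equation}\label{number}
\mult_x\tau_*\gamma=\sum_ia_i\int_{F_i}(-\{F\})^{d-1}\{\theta_1\}\cdots\{\theta_N\},
\end{equation}
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~(vi) and (vii)]
Let $\mu$ be either $s_k'(E,h)$ or $M_k^{E,h,h_0}$. We work over $U$, in the notation of Section~\ref{segresec}, and put $\delta=m^{-(k+r-1)}$. Thus $\delta=1$ if $h$ is qas.

By Proposition~\ref{formula} and (BT3), $\mu$ is a finite linear combination of currents $\tau_*(\nu^i\w\omega^j)$. Here $\tau$ is either $q$, with coefficient $1$, or the restriction of $q$ to a component of $D$, with the coefficient of that component in $D$. Since $mD$ is an integral divisor, Lemma~\ref{inter} and \eqref{classes} show that
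\begin{equation}\label{integer}
\mult_x\mu\in\delta\Zk,\qquad x\in U.
\end{equation}
Let $\tilde\mu$ be the corresponding current for a pair $(\tilde h,\tilde h_0)$ over $U$, where $\tilde h$ is $\R$-qas and comparable to $h$, and $\tilde h_0$ is smooth. For this pair we can use the same $G$, $m$, $Y$ and $D$. The maps $\tau$, the coefficients and the classes \eqref{classes} are then unchanged, so by Lemma~\ref{inter},
\begin{equation}\label{same}
\mult_x\tilde\mu=\mult_x\mu,\qquad x\in U.
\end{equation}
Thus the multiplicities of $\mu$ do not depend on $h_0$, and are the same for comparable metrics.

Now take $\tilde h=e^{A|x|^2}h$ as in Lemma~\ref{scaling}, and let $\tilde h_0$ be the trivial metric. For this pair $\nu$ and $\omega$ are positive, so $\tilde\mu$ is a positive closed current. Let $\tilde\mu=S+R$ be its decomposition \eqref{siu}. By \eqref{integer} and \eqref{same}, $\mult_x\mu\ge0$, and the set
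$$
\{x:\mult_x\mu\ne0\}=\{x:\mult_x\tilde\mu\ge\delta\}
$$
is analytic of codimension $\ge k$. Moreover, $S$ is the sum of its components of codimension $k$, each weighted by the generic value of $\mult_x\mu$. This description only involves the function $x\mapsto\mult_x\mu$. Hence the local cycles $S$ patch to a cycle on $X$, which does not depend on $h_0$ and is the same for comparable metrics.

Over $U$ the coefficients of $S$, and hence its multiplicities, are non-negative elements of $\delta\Zk$. The same is therefore true of
$$
\mult_x(\mu-S)=\mult_x(\tilde\mu-S)=\mult_xR.
$$
Consequently, the set where $\mult_x(\mu-S)\ne0$ is locally $\{x:\mult_xR\ge\delta\}$. It is thus an analytic subset of $X$ of codimension $\ge k+1$.

For $\mu=M_k^{E,h,h_0}$ we put $S_k^{E,h}=S$ and $N_k^{E,h,h_0}=\mu-S$. For $\mu=s_k'(E,h)$, the current $\tilde\mu$ has no mass on nowhere dense analytic sets, as we saw in the proof of Proposition~\ref{formula}. In that case $S=0$ if $k\ge1$. This completes the proof.
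\end{proof}

\section{Remarks and examples}

The proof gives slightly more than (vi). The sets where the multiplicities of $s_k'(E,h)$ and $N_k^{E,h,h_0}$ are non-zero are themselves analytic, and so are all their upper level sets.

\begin{ex}
Siu's theorem cannot be applied to $\mu$ itself. On the trivial line bundle over $\C^2$, let $|\alpha|^2_h=|x_1|^2e^{-|x_2|^2}|\alpha|^2$ and let $h_0$ be trivial. Then $Y=\C^2$, $D=\{x_1=0\}$ and $\nu=-dd^c|x_2|^2$. By \eqref{sk}, $M_2^{E,h,h_0}=-[x_1=0]\w dd^c|x_2|^2$ is a non-zero negative measure.
\end{ex}

\begin{ex}
Assume that $Z\ne X$ and $k<n$, and choose $Y$ so that the maximal ideal at $x$ also generates the ideal of a divisor $F$ with smooth components. Then \eqref{number} reads
$$
\mult_xs_k'(E,h)=\int_F(-\{F\})^{n-k-1}(H-\{D\})^{k+r-1}.
$$
For $r=1$ this is the Gaffney--Gassler formula for the polar multiplicities of an ideal, \cite{GG}, \cite[Theorem~3.5]{CC}. For instance, let $|\alpha|_h=|x|^a|\alpha|$ on the trivial line bundle over $\C^n$, with $a>0$ rational. Then $Y$ is the blowup of the origin, $H=0$ and $D=aF$. Since $-\{F\}$ restricts to the hyperplane class on $F=\Pk^{n-1}$, we get $\mult_0s_k'(E,h)=a^k$ for $k<n$. Likewise \eqref{sk} gives $M_n^{E,h,h_0}=a^n[0]$.
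\end{ex}

\end{document}
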